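# S- and L-subspaces of function spaces: weaker hypotheses, products, and finite powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reznichenko proved from MA(ω₁) that $C_p(X)^\omega$ contains no S-space and no L-space if no finite power of $X$ has an uncountable free sequence. We prove a stronger conclusion, for a strictly larger class of spaces, from a strictly weaker axiom. Under PFA we show that the property of containing no S-space and no L-space is countably productive for arbitrary spaces, and that it holds for $C_p(X)^\omega$ whenever $X$ is hereditarily separable. In ZFC we construct, for each $n$, a nonseparable space $X$ that embeds in $C_p(X)$ and has $X^n$ hereditarily Lindelöf. So no fixed finite power suffices in Reznichenko's theorem.

## 1. Introduction

All spaces are Tychonoff, and $I=[0,1]$. We write HS for hereditarily separable and HL for hereditarily Lindelöf. An *S-space* is HS but not HL, and an *L-space* is HL but not HS. Following Hart and Kunen [HK], a space is *ESLC* if it contains neither.

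A sequence $(x_\alpha)_{\alpha<\omega_1}$ is *free* if $\{x_\alpha:\alpha<\beta\}$ and $\{x_\alpha:\alpha\ge\beta\}$ have disjoint closures for every $\beta$. NFS is the class of spaces with no such sequence.

### Previous results

Todorčević [T1, T2] proved from MA(ω₁) that $X$ is ESLC if all its finite powers are in NFS, or if $C_p(X)\in\mathrm{NFS}$. The best general result we know for subspaces of function spaces is the following.

**Theorem** (Reznichenko [R, Theorem 1.1]). *Assume MA(ω₁). If all finite powers of $X$ are in NFS, then $C_p(X)^\omega$ is ESLC.*

Under PFA, $C_p(X)$ is also ESLC for every Lindelöf Σ-space $X$ [R, Corollary 1.8]. Hart and Kunen [HK] showed that countable products are ESLC within certain special classes, but that consistently a product of two ESLC spaces is not ESLC.

Reznichenko asks whether $X\in\mathrm{NFS}$ suffices in his theorem [R, Question 9.1]. He also asks whether $C_p(X)\times C_p(Y)$ is ESLC when $X$ and $Y$ separately satisfy its hypothesis [R, Question 9.6]. His test case is a pair of Lindelöf Michael-type lines [R, Question 9.7(2)].

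### New results

Call $X$ **tame** if no finite power $X^n$ contains an ω₁-sequence that is free *in $(\beta X)^n$*. Such a sequence would be free in $X^n$, so $X$ is tame if all its finite powers are in NFS.

Let $\mathrm{MA}^{\rm pow}_\kappa$ be Martin's axiom for $\kappa$ dense sets, restricted to posets all of whose finite powers are ccc. By a theorem of Peng [P], $\mathrm{MA}^{\rm pow}_{\omega_1}$ is strictly weaker than MA(ω₁).

Call a space $Y$ **thin** if there are open sets $O_y\ni y$, for $y\in Y$, such that one of the following holds:

* (i) every $O_y$ is countable;
* (ii) every point belongs to $O_y$ for only countably many $y$.

Spaces right-separated in type ω₁ satisfy (i), and spaces left-separated in type ω₁ satisfy (ii).

**Theorem A.**

1. *Assume $\mathrm{MA}^{\rm pow}_\kappa$, where $\kappa\ge\omega_1$, and let $X$ be tame. Then every thin subspace of $C_p(X)^\omega$ or of $X^\omega$ of size at most $\kappa$ is a countable union of discrete subspaces. In particular, $C_p(X)^\omega$ and $X^\omega$ are ESLC.*
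2. *In ZFC, $X$ is tame whenever it is the union of a subspace with all finite powers in NFS and countably many first countable Lindelöf subspaces.*

This improves the axiom, the hypothesis and the conclusion of Reznichenko's theorem. It applies to every first countable Lindelöf space, with no condition on powers. An example is the Sorgenfrey line, whose square is not in NFS. The Niemytzki plane is tame and is not itself in NFS (Example 3).

Since $C_p(X)\times C_p(Y)=C_p(X\oplus Y)$, Theorem A answers Question 9.7(2) positively under MA(ω₁). It also answers Question 9.6 when one of the two spaces is first countable and Lindelöf. Under PFA we can treat all products.

**Theorem B.** *Assume PFA.*

1. *Every countable product of ESLC spaces is ESLC.*
2. *Every hereditarily separable space is tame.*
3. *Let $X$ be a countable union of subspaces, each of which is tame or Lindelöf Σ. Then $Z\times C_p(X)^\omega$ is ESLC for every ESLC space $Z$.*

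In particular, under PFA the space $\prod_{i<\omega}(X_i\times C_p(X_i))$ is ESLC whenever each $X_i$ has all finite powers in NFS. This answers Question 9.6 under PFA. We do not decide its general case under MA(ω₁) alone.

Finally, we answer Question 9.1 negatively in ZFC.

**Theorem C.** *For every $n\ge1$ there is a nonseparable zero-dimensional space $X$ such that $X^n$ is HL and $X$ embeds in $C_p(X,\{0,1\})$. Thus $X^n\in\mathrm{NFS}$, while $C_p(X)$ contains an L-space.*

This also shows that HS cannot be replaced by HL in Theorem B(2).

### Methods and standard facts

The chain condition argument in Section 3 adapts that of Todorčević [T2] and Reznichenko [R]. Its conclusion is modelled on Balogh's theorem for compact spaces of countable tightness [B]. The main new ingredient of Theorem B is a rectangle dichotomy, Proposition 5, proved by Todorčević's method of models as side conditions [T1]. Theorem C uses Moore's oscillation theorem [M].

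We use the following standard facts; see [HK] and [R, §§1–2].

* A space fails to be HS exactly when it contains a left-separated ω₁-sequence. It fails to be HL exactly when it contains a right-separated one.
* Countable spread, that is, the absence of uncountable discrete subspaces, is preserved by continuous images and implies NFS.
* A space is ESLC if and only if each of its subspaces of countable spread is both HS and HL. Equivalently, each left- or right-separated ω₁-sequence in it has an uncountable discrete subset.

## 2. Tame and rectangular spaces

Let $h:P\times Q\to I$. For $p\in P^n$ and $q\in Q^m$, write $h(p,q)$ for the matrix $(h(p_i,q_j))_{i<n,\,j<m}$. Vectors and matrices carry the maximum norm.

An **order pattern** for $h$ consists of $n,m\ge1$, a number $\varepsilon>0$, and tuples $p_\xi\in P^n$, $q_\xi\in Q^m$ for $\xi<\omega_1$, such that
$$
\|h(p_\xi,q_\eta)-h(p_{\xi'},q_{\eta'})\|\ge\varepsilon
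\qquad\text{whenever }\xi<\eta\text{ and }\xi'>\eta'.
$$
This is an uncountable version of the order property of stability theory. It is symmetric in $P$ and $Q$, and it passes to uncountable subsequences.

Let $e_X:X\times C(X,I)\to I$ be the evaluation map.

**Lemma 1.** *$X$ is tame if and only if $e_X$ has no order pattern.*

*Proof.* Let $(p_\xi,q_\xi)$ be an order pattern. For each $\eta$, the map $p\mapsto e_X(p,q_\eta)$ extends continuously to $(\beta X)^n$. It sends $\{p_\xi:\xi<\eta\}$ and $\{p_\xi:\xi>\eta\}$ to sets at distance at least $\varepsilon$, so these two sets have disjoint closures in $(\beta X)^n$. Taking $\eta=2\cdot\zeta$ for $\zeta<\omega_1$ shows that $(p_{2\cdot\xi+1})_{\xi<\omega_1}$ is free there.

Conversely, let $(p_\xi)$ be a sequence in $X^n$ that is free in $(\beta X)^n$. For $\eta>0$, let $K^0_\eta$ and $K^1_\eta$ be the closures of $\{p_\xi:\xi<\eta\}$ and $\{p_\xi:\xi\ge\eta\}$.

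The extensions of members of $C(X,I)$ separate the points of $\beta X$. By compactness of $K_\eta^0\times K_\eta^1$, there are $m$ and $q_\eta\in C(X,I)^m$ such that the extension of $e_X(\cdot,q_\eta)$ maps $K^0_\eta$ and $K^1_\eta$ to disjoint compact sets. Enclose these images in disjoint sets $F^0_\eta,F^1_\eta$ that are finite unions of closed rational boxes.

The triple $(m,F^0_\eta,F^1_\eta)$ is constant on an uncountable set $E$. Then $(p_\xi,q_\xi)_{\xi\in E}$ is an order pattern. ∎

Call $X$ **rectangular** if for all $x_\alpha\in X$ and $f_\alpha\in C(X,I)$, $\alpha<\omega_1$, and every $\varepsilon>0$, there are uncountable $A,B\subseteq\omega_1$ with
$$
\operatorname{diam}\{f_\beta(x_\alpha):\alpha\in A,\ \beta\in B\}\le\varepsilon .
$$
This condition does not involve powers of $X$.

**Lemma 2.**

* (a) *First countable Lindelöf spaces are rectangular.*
* (b) *If $X=T\cup\bigcup_{k<\omega}R_k$, where $T$ is tame (possibly empty) and each $R_k$ is rectangular, then $X$ is tame.*

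*Proof.* (a) By the Lindelöf property, there is a point $x$ each neighbourhood of which contains $x_\alpha$ for uncountably many $\alpha$. Fix a countable base at $x$. Each $f_\beta$ has oscillation at most $\varepsilon$ on some member of this base. One member $O$ works for all $\beta$ in an uncountable set $B$. Put $A=\{\alpha:x_\alpha\in O\}$.

(b) Suppose that $(p_\xi,q_\xi)$ is an order pattern for $e_X$ with constant $\varepsilon$. Passing to a subsequence, assume that for each $i<n$ all the points $p_\xi(i)$ lie in a single piece of the union. Let $J$ be the set of $i$ whose piece is one of the $R_k$.

Apply rectangularity successively to each pair $(i,j)\in J\times m$. This gives uncountable sets $A,B$ such that each of the corresponding entries of $e_X(p_\alpha,q_\beta)$ varies by at most $\varepsilon/2$ over $(\alpha,\beta)\in A\times B$.

Choose $\alpha_\xi\in A$ and $\beta_\xi\in B$ with $\max(\alpha_\xi,\beta_\xi)<\min(\alpha_\eta,\beta_\eta)$ for $\xi<\eta$. Then $(p_{\alpha_\xi},q_{\beta_\xi})$ is again an order pattern with constant $\varepsilon$. Differences of size at least $\varepsilon$ can occur only in rows outside $J$. Hence such rows exist, and deleting the rows in $J$ leaves an order pattern for $e_T$. This contradicts Lemma 1. ∎

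Lemma 2 proves Theorem A(2).

**Example 3.** *The Niemytzki plane is rectangular, hence tame.* Each continuous function $f$ on it is the pointwise limit of the functions $f(x,y+1/k)$, which are continuous in the Euclidean topology.

Given $(x_\alpha)$ and $(f_\beta)$, let $P$ be the set of points all of whose Euclidean neighbourhoods contain $x_\alpha$ for uncountably many $\alpha$. It is Euclidean closed and contains $x_\alpha$ for all but countably many $\alpha$. By Baire's theorem on functions of the first class, each $f_\beta$ has oscillation at most $\varepsilon$ on a nonempty set $O\cap P$, with $O$ from a fixed countable Euclidean base. One $O$ works for uncountably many $\beta$, which gives the required rectangle.

This space has an uncountable closed discrete subset, so it is not in NFS.

## 3. Proof of Theorem A(1)

**Proposition 4.** *Assume $\mathrm{MA}^{\rm pow}_\kappa$. Let $Y$ be thin, with $|Y|\le\kappa$. Suppose that $\Phi\subseteq C(Y,I)$ generates the topology of $Y$, and that evaluation $Y\times\Phi\to I$ has no order pattern. Then $Y$ is a countable union of discrete subspaces.*

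*Proof.* Let $(O_y)$ witness that $Y$ is thin. For each $y$ choose $k\ge1$, a tuple $\varphi_y\in\Phi^k$, a rational vector $r\in I^k$ and a rational $\varepsilon>0$ such that
$$
y\in U_y:=\{z:\|\varphi_y(z)-r\|<\varepsilon\},
\qquad \{z:\|\varphi_y(z)-r\|<2\varepsilon\}\subseteq O_y .
$$
The hypotheses pass to subspaces. Splitting $Y$ into countably many pieces, we may therefore assume that $k,r,\varepsilon$ do not depend on $y$.

Let $\mathbb P$ consist of the finite sets $p\subseteq Y$ such that $z\notin U_y$ for distinct $y,z\in p$, ordered by reverse inclusion. We claim that every finite power $\mathbb P^n$ is ccc.

Suppose that $(p^i_\xi)_{i<n}$, for $\xi<\omega_1$, form an antichain. We may assume that:

* the sets $s_\xi=\bigcup_i p_\xi^i$ form a Δ-system with root $s$;
* $p^i_\xi\cap s$ does not depend on $\xi$;
* the sets $a_\xi=s_\xi\setminus s$ have a common size $m\ge1$.

Put
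$$
d(\xi,\eta)=\min\{\|\varphi_y(z)-r\|:z\in a_\xi,\ y\in a_\eta\}.
$$
For $\xi\ne\eta$, incompatibility gives $i<n$ and distinct $y,z\in p^i_\xi\cup p^i_\eta$ with $z\in U_y$. The points $y,z$ cannot both lie in $p^i_\xi$ or both lie in $p^i_\eta$. So one lies in $a_\xi$ and the other in $a_\eta$, and
$$
\min\{d(\xi,\eta),d(\eta,\xi)\}<\varepsilon. \tag{1}
$$

The sets $a_\xi$ are pairwise disjoint. In case (i) of thinness, we can pass recursively to a subsequence in which $a_\xi$ misses $O_y$ whenever $y\in a_\eta$ and $\eta<\xi$. Then $d(\xi,\eta)\ge2\varepsilon$ for $\xi>\eta$, and by (1), $d(\xi,\eta)<\varepsilon$ for $\xi<\eta$.

In case (ii), we can instead arrange that $a_\xi$ misses $O_y$ whenever $y\in a_\eta$ and $\xi<\eta$. The same inequalities then hold with the order reversed.

Enumerate each $a_\xi$. The number $d(\xi,\eta)$ is a fixed 1-Lipschitz function of the matrix $(\varphi_y(z))_{z\in a_\xi,\,y\in a_\eta}$. So in both cases the tuples $a_\xi\in Y^m$ and $(\varphi_y)_{y\in a_\xi}\in\Phi^{km}$ form an order pattern. This contradiction proves the claim.

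Let $\mathbb Q$ be the finite support product of countably many copies of $\mathbb P$. It is ccc because its finite subproducts are, and its finite powers are isomorphic to it. For $y\in Y$, the set $\{q\in\mathbb Q:y\in q(i)\text{ for some }i\}$ is dense.

Take a filter $G$ meeting all these dense sets, and put $Y_i=\bigcup_{q\in G}q(i)$. The sets $Y_i$ cover $Y$, and $U_y\cap Y_i=\{y\}$ for $y\in Y_i$. ∎

*Proof of Theorem A(1).* Since $C_p(X)$ embeds in $C_p(X,I)$, it suffices to consider $Y\subseteq C_p(X,I)^\omega$ and $Y\subseteq X^\omega$. In the first case, let $\Phi$ consist of the maps $y\mapsto y_j(x)$, for $j<\omega$ and $x\in X$. In the second, use the maps $y\mapsto f(y_j)$, for $j<\omega$ and $f\in C(X,I)$.

Suppose that evaluation on $Y\times\Phi$ has an order pattern. Pass to an uncountable subsequence on which the indices $j$ are constant. Only finitely many coordinates $y_j$ are then involved. Listing these coordinates gives an order pattern for $e_X$, contrary to Lemma 1. So Proposition 4 applies.

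In particular, every left- or right-separated ω₁-sequence in either space has an uncountable discrete subset. Hence both spaces are ESLC. ∎

## 4. Proof of Theorem B

### A rectangle dichotomy

**Proposition 5.** *Assume PFA. Let $Z$ be HS and HL. For $\alpha<\omega_1$, let $z_\alpha\in Z$ and let $U_\alpha\subseteq Z$ be open. Then there are uncountable $A,B\subseteq\omega_1$ such that one of the following holds:*

* (a) *$z_\alpha\notin U_\beta$ for all $\alpha\in A$ and $\beta\in B$;*
* (b) *$z_\alpha\in\overline{U_\beta}$ for all $\alpha\in A$ and $\beta\in B$.*

*Proof.* Assume that no uncountable $A,B$ satisfy (a). Put $R_\beta=\{\alpha:z_\alpha\in U_\beta\}$. We record two facts.

**(F1)** For each uncountable $A\subseteq\omega_1$, the set $E(A)=\{\beta:A\cap R_\beta\text{ is countable}\}$ is countable.

Indeed, since $Z$ is HL, the union of the sets $U_\beta$ with $\beta\in E(A)$ is the union of countably many of them. Hence $A'=A\setminus\bigcup_{\beta\in E(A)}R_\beta$ is uncountable. If $E(A)$ were uncountable, then $A'$ and $E(A)$ would satisfy (a).

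**(F2)** Every $A\subseteq\omega_1$ has a countable subset that meets each finite intersection of the sets $R_\beta$ which meets $A$.

This holds because $\{z_\alpha:\alpha\in A\}$ is separable.

By a *model* we mean a countable $N\prec H(\omega_2)$ containing the sequence $(R_\beta)_{\beta<\omega_1}$. Write $\delta_N=N\cap\omega_1$. For models, $N\in N'$ implies $N\subseteq N'$ and $\delta_N<\delta_{N'}$.

**Claim 1.** *Let $N\subseteq N_1\in N_2\in\dots\in N_k$ be models, and put $\beta_j=\delta_{N_j}$. If $A\in N$ is an uncountable subset of ω₁, then $A\cap N\cap R_{\beta_1}\cap\dots\cap R_{\beta_k}\ne\varnothing$.*

Put $A_0=A$ and $A_j=A_{j-1}\cap R_{\beta_j}$. Suppose that $A_{j-1}$ is uncountable and belongs to $N_j$. By (F1) and elementarity, $E(A_{j-1})\subseteq N_j$, so $\beta_j\notin E(A_{j-1})$. Thus $A_j$ is uncountable, and it belongs to $N_{j+1}$ if $j<k$.

By induction, $A_k\ne\varnothing$. A countable witness to (F2) for $A$ can be chosen in $N$, and it is then a subset of $N$. This proves Claim 1.

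Let $\mathbb P$ consist of the pairs $p=(\mathcal N_p,F_p)$ such that:

* $\mathcal N_p$ is a finite ∈-chain of models;
* $F_p\subseteq\{\delta_N:N\in\mathcal N_p\}$;
* $\alpha\in R_\beta$ whenever $\alpha<\beta$ are in $F_p$.

Order $\mathbb P$ by reverse inclusion in both coordinates. Let $\theta$ be a sufficiently large regular cardinal. Let $M\prec H(\theta)$ be countable and contain $\mathbb P$ and $(R_\beta)$, and put $N=M\cap H(\omega_2)$.

**Claim 2.** *Every condition $q$ with $N\in\mathcal N_q$ is $(M,\mathbb P)$-generic.*

Let $D\in M$ be dense and open, and let $r\le q$ belong to $D$. We must find $s\in D\cap M$ compatible with $r$.

The condition $r_0=(\mathcal N_r\cap N,\ F_r\cap\delta_N)$ belongs to $M$. Write $F_r\setminus\delta_N=\{\beta_1<\dots<\beta_k\}$, where $\beta_j=\delta_{N_j}$ and $N_j\in\mathcal N_r$. Then $N\subseteq N_1\in\dots\in N_k$.

Let $T_k$ be the set of increasing $k$-tuples $t$ of countable ordinals above $F_{r_0}$ for which some $s\in D$ satisfies
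$$
s\le r_0,\qquad F_s=F_{r_0}\cup\operatorname{ran}t .
$$
For $i<k$, define by downward recursion
$$
T_i=\bigl\{t\in\omega_1^i:\{\alpha:t^\frown\alpha\in T_{i+1}\}\text{ is uncountable}\bigr\}.
$$
All the sets $T_i$ belong to $M\cap H(\omega_2)=N$.

The condition $r$ witnesses $(\beta_1,\dots,\beta_k)\in T_k$. Suppose that $(\beta_1,\dots,\beta_{i+1})\in T_{i+1}$. The set $\{\alpha:(\beta_1,\dots,\beta_i,\alpha)\in T_{i+1}\}$ belongs to $N_{i+1}$ and contains $\delta_{N_{i+1}}$, so it is uncountable. Thus $(\beta_1,\dots,\beta_i)\in T_i$. By induction, the empty tuple belongs to $T_0$.

Now apply Claim 1 repeatedly to choose $\alpha_1,\dots,\alpha_k\in N$ with
$$
(\alpha_1,\dots,\alpha_i)\in T_i,
\qquad \alpha_i\in R_{\beta_1}\cap\dots\cap R_{\beta_k}.
$$
By elementarity, some $s\in D\cap M$ witnesses $(\alpha_1,\dots,\alpha_k)\in T_k$. This step also covers $k=0$.

We have $\mathcal N_r\cap N\subseteq\mathcal N_s\subseteq N$, and every other member of $\mathcal N_r$ includes $N$. So $\mathcal N_s\cup\mathcal N_r$ is an ∈-chain. A pair from $F_s\cup F_r$ that is contained in neither $F_s$ nor $F_r$ has the form $\alpha_i<\beta_j$, and $\alpha_i\in R_{\beta_j}$. Hence the coordinatewise union of $s$ and $r$ is a condition. This proves Claim 2.

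Every $p\in\mathbb P\cap M$ has the extension $(\mathcal N_p\cup\{N\},F_p)$. By Claim 2, $\mathbb P$ is proper.

The condition $q=(\{N\},\{\delta_N\})$ is also $(M,\mathbb P)$-generic. It forces that $\bigcup_{p\in\dot G}F_p$ belongs to $M[\dot G]$ and contains $\delta_N=M[\dot G]\cap\omega_1$. It therefore forces this union to be uncountable. So for each $\gamma<\omega_1$, the conditions $p$ with $F_p\not\subseteq\gamma$ are dense below $q$.

By PFA there is an uncountable $H\subseteq\omega_1$ such that $z_\alpha\in U_\beta$ for all $\alpha<\beta$ in $H$. Choose $\delta<\omega_1$ such that $\{z_\alpha:\alpha\in H\cap\delta\}$ is dense in $\{z_\alpha:\alpha\in H\}$. Then $A=H$ and $B=H\setminus\delta$ satisfy (b). ∎

**Corollary 6.** *Under PFA, every HS space is rectangular.*

*Proof.* Under PFA every HS space is HL [T1]. Given $(x_\alpha)$, $(f_\beta)$ and $\varepsilon$, choose an integer $L\ge1/\varepsilon$.

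Successively for $t=1/L,\dots,(L-1)/L$, apply Proposition 5 to the sets $U_\beta=\{x:f_\beta(x)<t\}$, working inside the rectangle already obtained. On the final rectangle, for each such $t$, the values $f_\beta(x_\alpha)$ are either all at least $t$ or all at most $t$. They therefore lie in an interval of length $1/L$. ∎

### Products

**Lemma 7.** *Assume MA(ω₁). If $Z_0$ is rectangular and $Z_1$ is ESLC, then $Z_0\times Z_1$ is ESLC.*

*Proof.* Otherwise there is a left- or right-separated sequence $w_\alpha=(u_\alpha,v_\alpha)$, $\alpha<\omega_1$, whose range has countable spread. The projection $\{v_\alpha:\alpha<\omega_1\}$ has countable spread, so it is HS and HL.

Choose $f_\alpha\in C(Z_0,I)$ with $f_\alpha(u_\alpha)=1$, and open sets $V_\alpha\ni v_\alpha$, such that $\{f_\alpha>0\}\times V_\alpha$ witnesses the separation. That is, it omits every $w_\beta$ with $\beta<\alpha$ in the left-separated case, and every $w_\beta$ with $\beta>\alpha$ in the right-separated case. Put $O_\alpha=\{f_\alpha>1/2\}\times V_\alpha$.

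**Claim.** *Any uncountable $A,B\subseteq\omega_1$ have uncountable subsets $A',B'$ such that $w_\beta\notin O_\alpha$ for all $\alpha\in A'$ and $\beta\in B'$.*

By rectangularity, we may assume that the values $f_\alpha(u_\beta)$, for $\alpha\in A$ and $\beta\in B$, form a set of diameter at most $1/2$. If they are all at most $1/2$, we are done. Otherwise they are all positive.

In the left-separated case, it follows that $v_\beta\notin V_\alpha$ whenever $\alpha\in A$, $\beta\in B$ and $\beta<\alpha$. Choose $\delta<\omega_1$ such that $\{v_\beta:\beta\in B\cap\delta\}$ is dense in $\{v_\beta:\beta\in B\}$. Take $A'=A\setminus\delta$ and $B'=B$.

In the right-separated case, $v_\beta\notin V_\alpha$ whenever $\alpha\in A$, $\beta\in B$ and $\beta>\alpha$. By HL there is $\delta<\omega_1$ such that every $v_\beta$ in $\bigcup_{\alpha\in A}V_\alpha$ lies in $\bigcup_{\alpha\in A\cap\delta}V_\alpha$. Take $A'=A$ and $B'=B\setminus\delta$. This proves the claim.

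Let $\mathbb P$ consist of the finite sets $p\subseteq\omega_1$ such that $w_\beta\notin O_\alpha$ for distinct $\alpha,\beta\in p$. Given uncountably many conditions, pass to a Δ-system $(p_\xi)$ whose parts outside the root are $\{a_\xi(i):i<m\}$.

Applying the claim $2m^2$ times, we obtain disjoint uncountable sets $S,T$ such that
$$
w_{a_\eta(j)}\notin O_{a_\xi(i)}
\quad\text{and}\quad
w_{a_\xi(i)}\notin O_{a_\eta(j)}
\qquad(\xi\in S,\ \eta\in T,\ i,j<m).
$$
For such $\xi,\eta$, the set $p_\xi\cup p_\eta$ is a condition. Thus $\mathbb P$ is ccc.

Under MA(ω₁), every uncountable subset of a ccc poset has an uncountable centered subset. Applied to the singletons, this gives an uncountable discrete subset of $\{w_\alpha:\alpha<\omega_1\}$, a contradiction. ∎

*Proof of Theorem B.* (1) Let $Z_0,Z_1$ be ESLC, and let $W\subseteq Z_0\times Z_1$ have countable spread. Its first projection $W_0$ has countable spread, so it is HS. By Corollary 6, $W_0$ is rectangular. By Lemma 7, $W_0\times Z_1$ is ESLC, so $W$ is HS and HL. Induction gives the result for finite products.

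Now take a left- or right-separated ω₁-sequence in a countable product, with basic separating neighbourhoods. Uncountably many of these neighbourhoods depend only on the same finite set of coordinates. The corresponding subsequence projects injectively onto a separated sequence in a finite subproduct. That sequence has an uncountable discrete subset, and hence so does the original one. (This last step is [HK, Lemma 3.2].)

(2) Combine Corollary 6 with Lemma 2(b).

(3) Let $X=\bigcup_{i<\omega}X_i$ be as in the statement. Restriction embeds $C_p(X)$ in $\prod_iC_p(X_i)$. Each factor is ESLC, by Theorem A or by [R, Corollary 1.8]. Now apply (1). ∎

## 5. Proof of Theorem C

This section is in ZFC. Finite sets of ordinals are identified with their increasing enumerations, and $a<b$ means $\max a<\min b$.

**Moore's theorem** [M, Theorem 4.3]. *There is a function $\operatorname{osc}:\{(\alpha,\beta):\alpha<\beta<\omega_1\}\to\omega$ with the following property. Let $\mathcal A\subseteq[\omega_1]^k$ and $\mathcal B\subseteq[\omega_1]^l$ each be an uncountable family of pairwise disjoint sets, and let $N<\omega$. Then there are $a\in\mathcal A$ and $b_0,\dots,b_N\in\mathcal B$ such that, for all $m\le N$, $i<k$ and $j<l$,*
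$$
a<b_m,\qquad
\operatorname{osc}(a(i),b_m(j))=\operatorname{osc}(a(i),b_0(j))+m .
$$

Colourings of the following kind are due to Peng and Wu [PW]. We include a short proof of the form we need. The use of Kronecker's theorem goes back to [M].

**Lemma 8.** *For each $L\ge1$ there is $c:\{(\alpha,\beta):\alpha<\beta<\omega_1\}\to2$ with the following property. Let $k\ge1$ and $1\le l\le L$, let $\mathcal A,\mathcal B$ be as above, and let $\chi:k\times l\to2$. Then there are $a\in\mathcal A$ and $b\in\mathcal B$ with $a<b$ and $c(a(i),b(j))=\chi(i,j)$ for all $i,j$.*

*Proof.* Write $|x|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$, and put $\rho=1/(4L)$. Fix:

* reals $\theta(\alpha,q,t)$, for $\alpha<\omega_1$, $q<\omega$ and $t<L$, which together with 1 are linearly independent over the rationals;
* distinct points $r_\beta\in2^\omega$, for $\beta<\omega_1$;
* an enumeration $(C_q)_{q<\omega}$ of the clopen subsets of $2^\omega$.

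Let $Q(\alpha,\beta)$ be the least $q$ such that
$$
|\theta(\alpha,q,t)\operatorname{osc}(\alpha,\beta)|_{\mathbb T}<\rho
\quad\text{for some }t<L,
$$
and let it be 0 if there is no such $q$. Put $c(\alpha,\beta)=1$ if and only if $r_\beta\in C_{Q(\alpha,\beta)}$.

Let $\mathcal A,\mathcal B,\chi$ be given. Shrinking $\mathcal B$, we can fix $q_0,\dots,q_{k-1}$ such that for all $b\in\mathcal B$,
$$
r_{b(j)}\in C_{q_i}\iff\chi(i,j)=1 .
$$
It now suffices to find $a<b$ with $Q(a(i),b(j))=q_i$ for all $i,j$.

For $a\in\mathcal A$, let $\theta_a=(\theta(a(i),q,t))_{i<k,\,q\le q_i,\,t<L}$, viewed as a point of a torus. By Kronecker's theorem and compactness, there is $N$ such that every point of this torus is at distance less than $\rho$, in every coordinate, from some $m\theta_a$ with $0\le m\le N$. Shrinking $\mathcal A$, assume that $N$ does not depend on $a$.

Take $a,b_0,\dots,b_N$ from Moore's theorem, and put $s_{ij}=\operatorname{osc}(a(i),b_0(j))$. Define a point $u$ of the torus as follows.

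* For $q<q_i$, choose $u(i,q,t)$ so that $|\theta(a(i),q,t)s_{ij}+u(i,q,t)|_{\mathbb T}\ge2\rho$ for all $j<l$. This is possible because at most $L$ points on the circle leave a gap of length at least $4\rho$.
* For $t<l$, put $u(i,q_i,t)=-\theta(a(i),q_i,t)s_{it}$.
* Choose the other coordinates arbitrarily.

Pick $m\le N$ such that $m\theta_a$ is at distance less than $\rho$ from $u$ in every coordinate. We have $\operatorname{osc}(a(i),b_m(j))=s_{ij}+m$. So the inequality defining $Q(a(i),b_m(j))$ fails for all $q<q_i$ and all $t$, and it holds for $q=q_i$ and $t=j$. Thus $b=b_m$ works. ∎

*Proof of Theorem C.* Fix $n\ge1$ and take $c$ from Lemma 8 with $L=n^2$. Let $S=\omega_1\times\{0,\dots,n\}$. In the lexicographic order $S$ has type ω₁, so we may regard $c$ as defined on increasing pairs from $S$. For $D\subseteq\omega_1$, write $D^*=D\times\{0,\dots,n\}$.

Define a *symmetric* matrix $M:S\times S\to2$ as follows. Put $M((\alpha,i),(\alpha,j))=1$ if and only if $i=j$. For $s=(\alpha,i)$ and $\alpha<\beta$, put
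$$
M(s,(\beta,j))=c(s,(\beta,j))\quad(j<n),\qquad
M(s,(\beta,n))=\sum_{j<n}c(s,(\beta,j))\bmod2 .
$$
Let $x_s=M(s,\cdot)\in2^S$, and let $X=\{x_s:s\in S\}$.

**$X$ is not separable.** The clopen set
$$
V_\beta=\Bigl\{x\in2^S:\sum_{j\le n}x(\beta,j)\text{ is odd}\Bigr\}
$$
contains every $x_{(\beta,j)}$, and it contains no $x_{(\alpha,i)}$ with $\alpha<\beta$. So no countable subset of $X$ is dense. Together with the definition of $M$ on the diagonal blocks, this also shows that $s\mapsto x_s$ is injective.

**$X$ embeds in $C_p(X,\{0,1\})$.** Let $\pi_s:X\to2$ be the $s$-th coordinate function. By symmetry, $\pi_s(x_t)=x_s(t)$. Hence $x_s\mapsto\pi_s$ is a homeomorphic embedding.

**$X^n$ is HL.** Suppose that $y_\xi=(x_{s(\xi,\nu)})_{\nu<n}$, for $\xi<\omega_1$, is a right-separated sequence. Choose finite sets $D_\xi\subseteq\omega_1$ such that $s(\xi,\nu)\in D_\xi^*$ for all $\nu$, and
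$$
\text{for every }\eta>\xi\text{ there is }\nu<n\text{ with }
x_{s(\eta,\nu)}|_{D_\xi^*}\ne x_{s(\xi,\nu)}|_{D_\xi^*}. \tag{2}
$$
Passing to a subsequence, we may assume that:

* $D_\xi=D\cup a_\xi$, where $|a_\xi|=k$ and $D<a_\xi<a_\eta$ for $\xi<\eta$;
* the order isomorphism $D_\xi^*\to D_\eta^*$ preserves $M$ and sends $s(\xi,\nu)$ to $s(\eta,\nu)$.

For $u<k$, let $J_u$ be the set of $j\le n$ such that $(a_\xi(u),j)$ is one of the indices $s(\xi,\nu)$. This set does not depend on $\xi$, and $|J_u|\le n$. Let $E=\{u:J_u\ne\varnothing\}$. Then $|E|\le n$, and $E\ne\varnothing$ because the points $y_\xi$ are distinct.

For $v<k$, $i\le n$ and $u\in E$, consider the function
$$
j\longmapsto M\bigl((a_\xi(v),i),(a_\xi(u),j)\bigr),\qquad j\in J_u .
$$
It does not depend on $\xi$. Since $J_u$ is a proper subset of $\{0,\dots,n\}$, it extends to a function $\tau_{v,i,u}:\{0,\dots,n\}\to2$ with even sum.

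Apply Lemma 8 to the family of sets $a_\xi^*$ and the family of sets $\{(a_\eta(u),j):u\in E,\ j<n\}$. The latter sets have size at most $n^2$. We obtain indices $\xi,\eta$, necessarily with $\xi<\eta$, such that
$$
M\bigl((a_\xi(v),i),(a_\eta(u),j)\bigr)=\tau_{v,i,u}(j)
$$
for all $v<k$, $i\le n$, $u\in E$ and $j<n$. Both sides have even sum over $j\le n$, so the equality also holds for $j=n$.

Now fix $\nu<n$. If $s(\xi,\nu)\in D^*$, then $s(\eta,\nu)=s(\xi,\nu)$. Otherwise, the last equality shows that $x_{s(\eta,\nu)}$ and $x_{s(\xi,\nu)}$ agree on $a_\xi^*$. They also agree on $D^*$, since the order isomorphism fixes $D^*$ and preserves $M$. So they agree on $D_\xi^*$ for every $\nu$, contradicting (2).

Thus $X^n$ is HL and hence belongs to NFS. The space $X$ is an L-space, and it embeds in $C_p(X)$. ∎
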